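\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UHP}{\mathrm{UHP}}
\newcommand{\LHP}{\mathrm{LHP}}
\newcommand{\pin}{\phi_{\mathrm{in}}}
\newcommand{\psc}{\phi_{\mathrm{sc}}}
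\newcommand{\one}{\mathbf{1}}

\title{The Right-Angled No-Contrast Penetrable Wedge:\\
A Short Proof of Analytical Continuation and Additive Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-complex-variable Wiener-Hopf equation for diffraction by a
right-angled no-contrast penetrable wedge. Kunz and Assier continued its
spectral functions to cut domains in $\CC^2$, showed that their branch sets
cross additively, and used these properties to reformulate the diffraction
problem. We give a short proof of their result. Green's identity in two adjacent
quadrants leads to a $2\times2$ linear system, whose solution displays the
continuation, the residues and a global additive splitting. No factorisation of
the kernel, Cauchy integral representation or uniqueness theorem along the cuts
is needed. We also make three adjustments to the original statements and show
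that each is necessary.
\end{abstract}

\section{Introduction}

The penetrable wedge is one of the canonical scatterers of the geometrical
theory of diffraction \cite{Keller}. When the wedge is right-angled and has no
contrast, so that the field and its normal derivative are continuous across the
faces, a double Fourier transform leads to a Wiener-Hopf equation in two complex
variables. This equation goes back to Radlow \cite{Radlow}. The solution he
proposed was shown to be incorrect by Kraut and Lehman \cite{KL}, and the term
missing from it was identified by Kunz and Assier \cite{KA22}.

In \cite{KA23}, Kunz and Assier studied the two unknowns $\Psi_{++}$ and
$\Phi_{3/4}$ of this equation by the method that Assier and Shanin \cite{AS} had
developed for the quarter-plane. Their result has two parts.
\begin{enumerate}
\item The spectral functions continue analytically to products of cut planes and
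half-planes, with explicit residues, and the branch sets of $\Phi_{3/4}$ cross
additively \cite[Theorems 3.11 and 3.14, Section 4.1]{KA23}.
\item Conversely, functions with these properties and suitable growth yield a
solution of the diffraction problem \cite[Theorem 4.2]{KA23}.
\end{enumerate}
Their proof factorises the kernel in each variable, represents $\Psi_{++}$ by
double Cauchy integrals, and deforms the surface of integration in two stages.
Additive crossing is then deduced from a uniqueness theorem for Laplace-type
integrals along the cuts. The same representations, reduced to single integrals,
underlie the far-field analysis in \cite{KAfar}. For the quarter-plane, Assier,
Shanin and Korolkov \cite[Appendix A]{ASK} later gave a more direct proof of
additive crossing, which applies the Sokhotski-Plemelj formula to the integral
representations.

The aim of this article is to prove both parts without such representations. The
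half-plane $x_1>0$ is a medium with two layers. Hence the transforms of the field
over its two quadrants can be written in terms of the Cauchy data on the line
$x_1=0$. The first spectral variable $\alpha_1$ enters these expressions only
rationally and through two square roots, so their continuation can be read off.
The same holds for the half-plane $x_2>0$. Now $\Phi_{3/4}$ is a sum of three
quadrant transforms. In the lower half-planes, one of them branches only in
$\alpha_1$, one only in $\alpha_2$, and the third not at all. This is additive
crossing.

The ingredients have a history. The splitting into quadrant transforms appears in
\cite{AS,KA22,KA23}, where the summands are used in their initial half-planes of
analyticity. Evaluating Green's identity on the zero set of the symbol is the
basic step of the method of complex characteristics \cite{KM} and of Fokas's
method \cite{Fokas}, and relations of this kind are the starting point of Daniele
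and Lombardi's treatment of the penetrable wedge \cite{DL}. Representations in
overlapping layered half-planes are combined with an analyticity argument in
\cite{ABFH}, to prove a Rellich-type theorem. The contour deformation that we use
for the converse is that of \cite{AS,KA23}. Our contribution is to continue the
quadrant transforms one at a time, which gives the whole of the first part from
one calculation.

We work under the physical assumptions of \cite{KA23}, and our statements differ
from those given there in three places. First, a polar set must be removed from
the margin of the domain of $\Phi_{3/4}$ where one variable has positive
imaginary part. Second, the growth condition in the converse must be imposed in
the cut half-planes and not just in a strip; polynomial growth is enough. Third,
the expansion of the field at the edge contains a term in $r^2\log r$.
Appendix~\ref{app} shows that none of these changes can be avoided.

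The article is arranged as follows. In Section~\ref{sec:problem} we state the
functional problem and recover the physical fields from it. In
Section~\ref{sec:cont} we derive the continuation formulae
(Theorem~\ref{thm:formulae}) and read off the singularities.
Section~\ref{sec:AC} treats additive crossing and ends with the main result,
Theorem~\ref{thm:main}, which combines the two parts into an equivalence.

\section{The wedge problem and its functional form}\label{sec:problem}

\subsection{The physical problem}

Let $Q_1,\dots,Q_4$ be the quadrants of the $\x=(x_1,x_2)$ plane, numbered
anticlockwise, and let the wedge occupy $Q_1=\{x_1\ge0,\ x_2\ge0\}$. The
wavenumber $k(\x)$ equals $k_2$ in $Q_1$ and $k_1$ elsewhere, where
\[
\Re k_1,\ \Re k_2>0,\qquad \Im k_1=\Im k_2=\sigma>0,\qquad
c:=k_2^2-k_1^2\neq0 .
\]
The incident wave is
\[
\pin=e^{-i(\fa_1x_1+\fa_2x_2)},\qquad
\fa_1=k_1\cos\vartheta_0,\quad \fa_2=k_1\sin\vartheta_0,\quad
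\vartheta_0\in(\pi,3\pi/2).
\]
With $\delta=\min_j|\Im\fa_j|$, we have $-\sigma<\Im\fa_j\le-\delta<0$. We seek a
field $\phi=\pin+\psc$ outside the wedge and a field $\psi$ inside it such that
\begin{equation}\label{eq:physical}
\begin{gathered}
\Delta\phi+k_1^2\phi=0\ \text{ outside }Q_1,\qquad
\Delta\psi+k_2^2\psi=0\ \text{ inside }Q_1,\\
\phi=\psi\quad\text{and}\quad
\partial_{\boldsymbol n}\phi=\partial_{\boldsymbol n}\psi
\quad\text{on }\partial Q_1 .
\end{gathered}
\end{equation}
As $\sigma>0$, the radiation condition means that $\psc$ and $\psi$ decay
exponentially. We write $u$ for the total field, equal to $\psi$ in $Q_1$ and to
$\phi$ elsewhere, and set
\[
w=u-\pin\quad\text{on all of }\R^2 .
\]
In polar coordinates $(r,\vartheta)$, the Meixner edge condition will be obtained
in the form
\begin{equation}\label{eq:edge}
u=B+(A_1\sin\vartheta+B_1\cos\vartheta)\,r
-\frac{cB}{4\pi}\,r^2\log r\,\sin2\vartheta+\OO(r^2),\qquad r\to0,
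\end{equation}
with constants $B,A_1,B_1$.

\subsection{The functional problem}

For $\al=(\alpha_1,\alpha_2)$ we use the transform
$\hat f(\al)=\iint f(\x)e^{i\al\cdot\x}\,d\x$, and put
\[
K_j=k_j^2-\alpha_1^2-\alpha_2^2,\qquad K=\frac{K_2}{K_1},\qquad
P_{++}=\frac1{(\alpha_1-\fa_1)(\alpha_2-\fa_2)} .
\]
The transform of $\one_{Q_1}\pin$ is $-P_{++}$. Let $\UHP(t)=\{\Im z>t\}$ and
$\LHP(t)=\{\Im z<t\}$; here and below, the argument $t$ is dropped when it is
zero. Fix $0<\varepsilon\le\delta/2$ and let $\St=\{|\Im z|<\varepsilon\}$. At
any zero of $K_j$,
\begin{equation}\label{eq:zeros}
2\sigma^2=|k_j^2|-\Re(k_j^2)\le\sum_{l=1}^2\bigl(|\alpha_l^2|-\Re(\alpha_l^2)\bigr)
=2(\Im\alpha_1)^2+2(\Im\alpha_2)^2 .
\end{equation}
So $K_j$ has no zero in the closure of $\St\times\St$, and $|K_j|$ is comparable
to $1+|\al|^2$ there.

\begin{definition}\label{def:FP}
A pair $\Psi_{++},\Phi_{3/4}$ solves the \emph{functional problem} if:
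\begin{enumerate}
\item[(a)] $-K\Psi_{++}=\Phi_{3/4}+P_{++}$ in $\St\times\St$;
\item[(b)] $\Psi_{++}$ is analytic in $\UHP(-\varepsilon)\times\UHP(-\varepsilon)$,
and for every $\eta\in(0,\varepsilon)$,
\begin{equation}\label{eq:spectraledge}
|\Psi_{++}(\al)|\le\frac{C_\eta}{(1+|\alpha_1|)(1+|\alpha_2|)}
\quad\text{in }\UHP(-\eta)\times\UHP(-\eta);
\end{equation}
\item[(c)] $\Phi_{3/4}$ is \emph{$3/4$-based}, that is, its inverse transform
vanishes almost everywhere in $Q_1$.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.4]{KA23}, with the spectral edge conditions written as
one uniform bound. By (a), the same bound holds for $\Phi_{3/4}$ when
$|\Im\alpha_1|,|\Im\alpha_2|<\eta$. In particular, the inverse transforms
\begin{equation}\label{eq:fields}
\psi=\frac1{4\pi^2}\iint_{\R^2}\Psi_{++}\,e^{-i\al\cdot\x}\,d\al,\qquad
\psc=\frac1{4\pi^2}\iint_{\R^2}\Phi_{3/4}\,e^{-i\al\cdot\x}\,d\al
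\end{equation}
exist in $L^2(\R^2)$.

\begin{theorem}\label{thm:physical}
For any solution of the functional problem, the fields \eqref{eq:fields} satisfy
\eqref{eq:physical}, \eqref{eq:edge} and the radiation condition. Moreover
$w\in C^1(\R^2)$, and for every $\eta\in(0,\varepsilon)$,
\begin{equation}\label{eq:decay}
|w|+|\nabla w|\le C_\eta\, e^{-\eta(|x_1|+|x_2|)} .
\end{equation}
\end{theorem}

\begin{proof}
By the Paley-Wiener theorem, a function that is analytic in $\UHP$, with bounded
$L^2$ norms on horizontal lines, is the transform of a function supported in
$[0,\infty)$. Applying this in each variable, we see that $\psi$ vanishes outside
$Q_1$. Together with (c), this gives $w=\psc+\psi-\one_{Q_1}\pin$, so by (a),
\begin{equation}\label{eq:what}
\hat w=\Phi_{3/4}+\Psi_{++}+P_{++}=-c\,\Psi_{++}/K_1 .
\end{equation}
Hence $(1+|\al|)|\hat w|\le C_\eta(1+|\alpha_1|)^{-3/2}(1+|\alpha_2|)^{-3/2}$ for
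$|\Im\alpha_1|,|\Im\alpha_2|\le\eta$. This bound is integrable, so $w\in C^1$, and
moving the inversion contours to $\Im\alpha_j=-\eta\operatorname{sgn}x_j$ gives
\eqref{eq:decay}. Since $\pin$ decays exponentially in $Q_1$, the radiation
condition follows. Equation \eqref{eq:what} also says that
$(\Delta+k_1^2)w=-c\psi$, that is, $\Delta u+k^2u=0$ in $\R^2$ in the sense of
distributions. Thus $u$ is smooth off $\partial Q_1$ and satisfies both Helmholtz
equations. The interface conditions hold because $u\in C^1$.

It remains to expand $u$ at the edge. On $[0,2\pi]$, the function
$\one_{(0,\pi/2)}-\pi^{-1}\sin2\vartheta$ is orthogonal to $\sin2\vartheta$ and
$\cos2\vartheta$, so it equals $g''+4g$ for a periodic $C^1$ function $g$. Then
$q=r^2\bigl(g(\vartheta)+\frac1{4\pi}\log r\,\sin2\vartheta\bigr)$ satisfies
$\Delta q=\one_{Q_1}$. With $B=u(0)$, the function $v=u+cBq+k_1^2Br^2/4$ has
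$\Delta v=-k^2(u-B)=\OO(r)$. In the unit disc, $v$ differs by a harmonic function
from
\[
\frac1{2\pi}\iint_{|\y|<1}
\Bigl(\log\frac{|\x-\y|}{|\y|}+\frac{\x\cdot\y}{|\y|^2}\Bigr)\Delta v(\y)\,d\y .
\]
The bracket is $\OO(r^2/|\y|^2)$ for $|\y|>2r$, and by scaling the integral of its
modulus over $|\y|<2r$ is $\OO(r^2)$. So $v$ is affine up to $\OO(r^2)$, which
is \eqref{eq:edge}.
\end{proof}

\section{Analytical continuation by quadrants}\label{sec:cont}

Throughout this section, $\Psi_{++},\Phi_{3/4}$ is a solution of the functional
problem. The problem keeps its form when the indices of $x_j$, $\alpha_j$ and
$\fa_j$ are all exchanged, and we refer to this as \emph{symmetry}.

\subsection{Square roots and domains}\label{sec:roots}

For $j=1,2$, let
\[
\kappa_j(z)=\sqrt{k_j^2-z^2},\qquad \Im\kappa_j>0 .
\]
This function is analytic except where $k_j^2-z^2\in[0,\infty)$, that is, except
on an arc of hyperbola $h_j^-$ from $-k_j$ to $-i\infty$ and on its reflection
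$-h_j^-$. By \eqref{eq:zeros} with $\alpha_2$ real, $\Im z\le-\sigma$ on $h_j^-$,
so the cuts avoid $\St$, $\fa_1$ and $\fa_2$. They are disjoint because
$\Im(k_1^2)\ne\Im(k_2^2)$. Put $h^-=h_1^-\cup h_2^-$ and
\[
H^-(t)=\LHP(t)\setminus h^-,\qquad H_j(t)=H^-(t)\setminus\{\fa_j\},\qquad
D_j=\CC\setminus(h^-\cup\{\fa_j\}).
\]
Let $P_j$ be the cut $h_j^-$ with its left and right sides distinguished, and let
$P=P_1\cup P_2$. Values on $P$ are limits from $H^-$.

Both roots are analytic in $H^-(\varepsilon)$ and continuous up to $P$, where
$\kappa_j$ is real exactly on $P_j$. They continue analytically through each side
of the cuts, away from $-k_1$ and $-k_2$. We also note that
\begin{equation}\label{eq:kappa}
\frac1{\kappa_1+\kappa_2}=\frac{\kappa_2-\kappa_1}{c},\qquad
\kappa_1(\fa_1)=-\fa_2,\qquad \kappa_1(\fa_2)=-\fa_1 .
\end{equation}
From now on, $\kappa_j$ without an argument means $\kappa_j(\alpha_1)$.

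\subsection{Formulae for analytical continuation}

The transform of $w$ over $Q_1$ is $\Psi_{++}+P_{++}$. Denote its transforms over
$Q_2$, $Q_3$ and $Q_4$ by $\Phi_{-+}$, $\Phi_{--}$ and $\Phi_{+-}$. By
\eqref{eq:decay}, each is analytic in a product of half-planes, with $+$ standing
for $\UHP(-\varepsilon)$ and $-$ for $\LHP(\varepsilon)$, and
\begin{equation}\label{eq:split}
\Phi_{3/4}=\Phi_{+-}+\Phi_{--}+\Phi_{-+}\quad\text{in }\St\times\St .
\end{equation}
We collect the Cauchy data on the line $x_1=0$, and the forcing, in
\begin{align*}
F_+(\beta)&=\int_0^\infty(\partial_{x_1}w-i\alpha_1w)(0,y)\,e^{i\beta y}\,dy
+\frac{c}{(\alpha_1-\fa_1)(\beta-\fa_2)},&&\beta\in\UHP(-\varepsilon),\\
F_-(\beta)&=\int_{-\infty}^0(\partial_{x_1}w-i\alpha_1w)(0,y)\,e^{i\beta y}\,dy,
&&\beta\in\LHP(\varepsilon).
\end{align*}
These functions are analytic in $\beta$. Their dependence on $\alpha_1$, which we
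suppress, is rational: the two integrals are affine in $\alpha_1$. The divided
differences
\begin{equation}\label{eq:divided}
F_\pm[\beta,\gamma]=\frac{F_\pm(\beta)-F_\pm(\gamma)}{\beta-\gamma}
=\int_0^1F_\pm'\bigl(\gamma+t(\beta-\gamma)\bigr)\,dt
\end{equation}
are analytic in $(\beta,\gamma)$, including on the diagonal.

\begin{theorem}\label{thm:formulae}
Let $\alpha_1\in\St$ and
\begin{equation}\label{eq:T}
T=\frac{F_+(\kappa_2)+F_-(-\kappa_1)}{\kappa_1+\kappa_2}.
\end{equation}
Then
\begin{align}
\Psi_{++}+P_{++}&=\frac{T-F_+[\alpha_2,\kappa_2]}{\kappa_2+\alpha_2},
&&\alpha_2\in\UHP(-\varepsilon),\label{eq:Psi}\\
\Phi_{+-}&=\frac{T+F_-[\alpha_2,-\kappa_1]}{\kappa_1-\alpha_2},
&&\alpha_2\in\LHP(\varepsilon).\label{eq:Phi}
\end{align}
\end{theorem}

\begin{proof}
The quadrants $Q_1$ and $Q_4$ share the Cauchy data on the positive $x_1$-axis.
Put
\[
V=i\int_0^\infty w(x,0)\,e^{i\alpha_1x}\,dx,\qquad
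N=\int_0^\infty\partial_{x_2}w(x,0)\,e^{i\alpha_1x}\,dx .
\]
We have $(\Delta+k_2^2)w=-c\pin$ in $Q_1$ and $(\Delta+k_1^2)w=0$ in $Q_4$. Apply
Green's second identity to $w$ and $e^{i\al\cdot\x}$ on squares exhausting the
interior of each quadrant. Since $w$ is $C^1$ and satisfies \eqref{eq:decay}, we
obtain in the limit
\begin{align}
(\kappa_2^2-\alpha_2^2)(\Psi_{++}+P_{++})&=F_+(\alpha_2)+N-\alpha_2V,
&&\alpha_2\in\UHP(-\varepsilon),\label{eq:G1}\\
(\kappa_1^2-\alpha_2^2)\,\Phi_{+-}&=F_-(\alpha_2)-N+\alpha_2V,
&&\alpha_2\in\LHP(\varepsilon).\label{eq:G4}
\end{align}
As $\Im\kappa_j>0$, we may take $\alpha_2=\kappa_2$ in \eqref{eq:G1} and
$\alpha_2=-\kappa_1$ in \eqref{eq:G4}. This gives
\[
N=\kappa_2V-F_+(\kappa_2),\qquad N=F_-(-\kappa_1)-\kappa_1V,
\]
and hence $V=T$. Insert the first expression for $N$ into \eqref{eq:G1} and cancel
$\kappa_2-\alpha_2$ to get \eqref{eq:Psi}. Insert the second into \eqref{eq:G4}
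and cancel $\kappa_1+\alpha_2$ to get \eqref{eq:Phi}.
\end{proof}

The right-hand sides of \eqref{eq:Psi} and \eqref{eq:Phi} still make sense when
$\alpha_1$ leaves the strip. Let $M_+$ and $M_-$ denote their respective
numerators, multiplied by $\alpha_1-\fa_1$.

\begin{lemma}\label{lem:M}
The function $M_+$ is analytic in $H^-(\varepsilon)\times\UHP(-\varepsilon)$, and
$M_-$ is analytic in $H^-(\varepsilon)\times\LHP(\varepsilon)$. Both are
continuous up to $\alpha_1\in P$, and continue analytically through
$P\setminus\{-k_1,-k_2\}$. Moreover, $|M_-|\le C(1+|\alpha_1|)^3$ in
$H^-\times\LHP$.
\end{lemma}

\begin{proof}
Remove the denominator of $T$ by means of \eqref{eq:kappa}. Then $M_\pm$ is an
analytic function of four independent variables: $\alpha_1\in\CC$, $\alpha_2$ in
its half-plane, and $\kappa_1,\kappa_2\in\UHP(-\varepsilon)$. It therefore
inherits the properties of the roots listed in Section~\ref{sec:roots}. By
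\eqref{eq:decay}, $(\alpha_1-\fa_1)F_\pm(\beta)$ and
$(\alpha_1-\fa_1)F_\pm'(\beta)$ are $\OO((1+|\alpha_1|)^2)$, uniformly for
$\pm\Im\beta\ge0$. The bound follows from \eqref{eq:divided} and
$\kappa_j=\OO(1+|\alpha_1|)$.
\end{proof}

\subsection{Analyticity properties of \texorpdfstring{$\Psi_{++}$}{Psi}}

\begin{theorem}\label{thm:Psi}
The function $\Psi_{++}$ continues analytically to
\begin{equation}\label{eq:domain}
(D_1\times\UHP)\cup(\UHP\times D_2).
\end{equation}
It is also analytic at the boundary points in $D_1\times\R$ and in
$(P\setminus\{-k_1,-k_2\})\times\UHP$. It is continuous up to
$P\times(\UHP\cup\R)$, except on the curve
$\{\alpha_1\in P_2,\ \alpha_2=-\kappa_2\}$, where it has the polar factor
$(\kappa_2+\alpha_2)^{-1}$. The symmetric statements hold as well.
\end{theorem}

\begin{proof}
We have $D_1=\UHP(-\varepsilon)\cup H_1(\varepsilon)$, and these two sets meet in
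$\St$. For $\alpha_1$ in the first set, $\Psi_{++}$ is given. For $\alpha_1$ in
the second, define it by \eqref{eq:Psi}:
\[
\Psi_{++}=\frac{M_+}{(\alpha_1-\fa_1)(\kappa_2+\alpha_2)}-P_{++}.
\]
When $\Im\alpha_2\ge0$, the factor $\kappa_2+\alpha_2$ can vanish only if
$\kappa_2$ is real, that is, only on the stated curve. Lemma~\ref{lem:M} now gives
all the assertions about $D_1\times\UHP$ and its boundary, and symmetry gives the
others. The two products in \eqref{eq:domain} meet in $\UHP\times\UHP$, where both
continuations equal the given function.
\end{proof}

\subsection{Analyticity properties of \texorpdfstring{$\Phi_{3/4}$}{Phi}}

Introduce the reflection coefficients of the two faces,
\[
R_j=\frac{\kappa_1(\fa_j)-\kappa_2(\fa_j)}{\kappa_1(\fa_j)+\kappa_2(\fa_j)}\ne0 ,
\]
and let $\Sigma$ be the set of points of
$H^-(\varepsilon)\times H^-(\varepsilon)$ at which $\alpha_2=\kappa_1(\alpha_1)$
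or $\alpha_1=\kappa_1(\alpha_2)$. At each point of $\Sigma$, one variable has
positive imaginary part and $K_1=0$. So $\Sigma$ meets neither $H^-\times H^-$
nor $\St\times\St$.

\begin{theorem}\label{thm:Phi}
The functions $\Phi_{3/4}$ and $K\Psi_{++}=-\Phi_{3/4}-P_{++}$ continue
analytically to
\[
\bigl(H_1(\varepsilon)\times H_2(\varepsilon)\bigr)\setminus\Sigma .
\]
The quotient $\Phi_{3/4}/P_{++}$ is analytic in $H^-\times H^-$, continuous on
$(H^-\cup P)\times(H^-\cup P)$, and polynomially bounded in
$H^-(-\eta)\times H^-(-\eta)$ for every $\eta>0$. The residues are
\begin{equation}\label{eq:res}
\Res_{\alpha_1=\fa_1}\Phi_{3/4}=\frac{R_1}{\alpha_2+\fa_2},\qquad
\Res_{\alpha_2=\fa_2}\Phi_{3/4}=\frac{R_2}{\alpha_1+\fa_1}.
\end{equation}
\end{theorem}

\begin{proof}
We treat the three terms of \eqref{eq:split} separately. The term $\Phi_{--}$ is
analytic in $\LHP(\varepsilon)\times\LHP(\varepsilon)$ and bounded in
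$\LHP\times\LHP$. By \eqref{eq:Phi},
\begin{equation}\label{eq:PhiM}
\Phi_{+-}=\frac{M_-}{(\alpha_1-\fa_1)(\kappa_1-\alpha_2)},
\qquad\text{where}\quad |\kappa_1-\alpha_2|\ge-\Im\alpha_2 .
\end{equation}
So Lemma~\ref{lem:M} gives the continuation, continuity and growth of $\Phi_{+-}$.
Symmetry gives those of $\Phi_{-+}$.

The pole at $\alpha_1=\fa_1$ arises only from the forcing term of
$F_+(\kappa_2)$, which enters \eqref{eq:Phi} through $T$. At this point
$\kappa_1=-\fa_2$, so
\[
\Res_{\alpha_1=\fa_1}T=\frac{c}{(\kappa_2-\fa_2)(\kappa_1+\kappa_2)}
=\frac{\kappa_2^2-\kappa_1^2}{(\kappa_1+\kappa_2)^2}=-R_1 .
\]
Division by $\kappa_1-\alpha_2=-(\alpha_2+\fa_2)$ gives the first residue, and
symmetry gives the second.
\end{proof}

\begin{remark}[Form of the residues]
In \cite[Theorem 3.14]{KA23} the residues are expressed through the kernel factor
$K_{\circ-}=(\kappa_2-\alpha_2)/(\kappa_1-\alpha_2)$. The two forms agree, by the
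partial fraction expansion
\[
\frac{K_{\circ-}(\fa_1,\alpha_2)}{K_{\circ-}(\fa_1,\fa_2)(\alpha_2-\fa_2)}
=\frac1{\alpha_2-\fa_2}+\frac{R_1}{\alpha_2+\fa_2}.
\]
\end{remark}

\section{Additive crossing}\label{sec:AC}

\subsection{A global splitting}

For $\alpha\in h^-$, let $\alpha^l,\alpha^r\in P$ be the corresponding points on
the left and right sides of the cut. Additive crossing appears in two forms in
\cite{AS,KA23}. One says that, near each point $(-k_j,-k_n)$ with
$j,n\in\{1,2\}$, the function $\Phi_{3/4}$ is the sum of a term regular at
$\alpha_1=-k_j$ and a term regular at $\alpha_2=-k_n$. The other, which is the
form used there to obtain $3/4$-basedness, is the relation
\begin{equation}\label{eq:AC}
\Phi_{3/4}(\alpha_1^l,\alpha_2^l)-\Phi_{3/4}(\alpha_1^r,\alpha_2^l)
-\Phi_{3/4}(\alpha_1^l,\alpha_2^r)+\Phi_{3/4}(\alpha_1^r,\alpha_2^r)=0
\quad\text{on }h^-\times h^- .
\end{equation}

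\begin{theorem}\label{thm:AC}
For any solution of the functional problem, $\Phi_{3/4}$ is, throughout
$H_1\times H_2$, the sum of a function analytic in $\LHP\times H_2$ and a function
analytic in $H_1\times\LHP$. Both forms of additive crossing hold.
\end{theorem}

\begin{proof}
By \eqref{eq:PhiM} and symmetry, we may take the two functions to be $\Phi_{-+}$
and $\Phi_{+-}+\Phi_{--}$. Both are continuous up to $P\times P$. The first has no
jump in $\alpha_1$ and the second has none in $\alpha_2$, so each satisfies
\eqref{eq:AC}.
\end{proof}

\subsection{The spectral reformulation}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Psi_{++}$ be analytic in $\St\times\St$, and put
$\Phi_{3/4}=-K\Psi_{++}-P_{++}$. This pair solves the functional problem if and
only if the following conditions hold.
\begin{enumerate}
\item $\Psi_{++}$ continues analytically to $(D_1\times\UHP)\cup(\UHP\times D_2)$.
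\item $\Phi_{3/4}$ continues analytically to $H_1\times H_2$, with simple poles at
$\alpha_1=\fa_1$ and $\alpha_2=\fa_2$; that is, $\Phi_{3/4}/P_{++}$ is analytic in
$H^-\times H^-$.
\item The residues at these poles are given by \eqref{eq:res}.
\item $\Phi_{3/4}$ is continuous up to $P\times P$ and has the additive crossing
property \eqref{eq:AC}.
\item $\Psi_{++}$ satisfies \eqref{eq:spectraledge}, and there are
$\eta\in(0,\varepsilon)$ and $m\ge0$ such that $\Phi_{3/4}/P_{++}=\OO(|\al|^m)$ as
$|\al|\to\infty$ in $H^-(-\eta)\times H^-(-\eta)$.
\end{enumerate}
In that case the fields \eqref{eq:fields} solve the diffraction problem
\eqref{eq:physical}, and satisfy the radiation condition and the edge condition
\eqref{eq:edge}.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems~\ref{thm:Psi}, \ref{thm:Phi} and
\ref{thm:AC}, and the last assertion is Theorem~\ref{thm:physical}.

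Assume conditions 1--5. The domain in condition~1, together with $\St\times\St$,
covers $\UHP(-\varepsilon)\times\UHP(-\varepsilon)$. So parts (a) and (b) of
Definition~\ref{def:FP} hold, and only (c) remains. Take
$\chi_1,\chi_2\in C_c^\infty(0,\infty)$. The functions
$X_j(z)=\int\chi_j(x)e^{-izx}\,dx$ are entire, and decay faster than any power of
$|z|$ in $\Im z\le0$. Let $L=\R-ib$, where $\eta<b<\varepsilon$. By Parseval's
identity and a shift of contours inside $\St$,
\[
I:=4\pi^2\iint\psc(\x)\chi_1(x_1)\chi_2(x_2)\,d\x
=\int_L\int_L\Phi_{3/4}(\al)X_1(\alpha_1)X_2(\alpha_2)\,d\al .
\]

Squaring maps $h^-$ onto two parallel rays. Let $\Gamma_s$ be the set of
$z\in\LHP$ for which $z^2$ is at distance $s$ from their union. For small $s>0$ it
consists of two clockwise loops, one around each cut, which lie below $L$ and do
not enclose $\fa_1$ or $\fa_2$. Move first the $\alpha_1$ contour and then the
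$\alpha_2$ contour from $L$ to $\Gamma_s$. By condition~5, nothing is contributed
at infinity. By condition~3, the two poles contribute constant multiples of
\[
\int_L\frac{X_2(\alpha_2)}{\alpha_2+\fa_2}\,d\alpha_2
\qquad\text{and}\qquad
\int_{\Gamma_s}\frac{X_1(\alpha_1)}{\alpha_1+\fa_1}\,d\alpha_1 .
\]
Both integrals vanish, since their integrands are analytic and rapidly decreasing
in $\LHP$. Hence $I=\int_{\Gamma_s}\int_{\Gamma_s}\Phi_{3/4}X_1X_2\,d\al$.

Now let $s\to0$. Dominated convergence applies, by the continuity in condition~4
for bounded $\al$ and by condition~5 for large $\al$. The limit is the integral
over $h^-\times h^-$ of $X_1X_2$ times the left-hand side of \eqref{eq:AC}, so
$I=0$. The products $\chi_1(x_1)\chi_2(x_2)$ span a dense subspace of $L^2(Q_1)$,
and therefore $\psc=0$ in $Q_1$.
\end{proof}

\begin{remark}[Comparison of hypotheses]
The hypotheses of \cite[Theorem 4.2]{KA23} imply ours, after decreasing
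$\varepsilon$ if necessary. Indeed, $K$ has no zeros or poles in $\St\times\St$,
so $\Psi_{++}$ is analytic there whenever $\Phi_{3/4}$ is. The decay of
$\Phi_{3/4}$ assumed in \cite{KA23}, read in the cut half-planes where the contour
deformation uses it, is the case $m=0$ of condition~5. (We have placed $\fa_1$ and
$\fa_2$ in \eqref{eq:domain} as in \cite[Corollaries 3.9 and 3.10]{KA23}; they are
interchanged in the theorems there.)
\end{remark}

\section{Concluding remarks}

The continuation of both spectral functions, their residues and the additive
crossing property all follow from the two Green identities \eqref{eq:G1} and
\eqref{eq:G4}. The proof also shows that one splitting serves all four crossing
points, and that its terms are transforms of the field over quadrants. The right
angle is used through the fact that the half-planes $x_1>0$ and $x_2>0$ are
layered media.

The functions $F_\pm$ contain unknown Cauchy data, so the formulae describe the
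singularities of the spectral functions without solving the Wiener-Hopf equation.
We have not treated the limit of vanishing absorption or other angles of
incidence, which are discussed informally in \cite[Section 3.6]{KA23} and further
in \cite{KAfar}.

\appendix

\section{Necessity of the three adjustments}\label{app}

Nothing in this appendix is used in the proofs above.

\medskip
\noindent\textbf{The polar set.}
In \cite[Theorems 3.14 and 4.2]{KA23}, $\Phi_{3/4}$ is taken to be analytic in all
of $H_1(\varepsilon)\times H_2(\varepsilon)$. No solution of the functional
problem has this property. Indeed, \eqref{eq:Psi} gives
\[
\Res_{\alpha_1=\fa_1}\Psi_{++}=-\frac{1+R_1}{\alpha_2+\kappa_2(\fa_1)}\neq0 .
\]
The function $d(z)=\Psi_{++}(z,\kappa_1(z))$, analytic in the connected set $H_1$,
thus has a pole at $\fa_1$, and so its zeros are isolated. Choose $z\in H_1$ with
$d(z)\ne0$, so close to $h_1^-$ that $0<\Im\kappa_1(z)<\varepsilon$. The point
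$(z,\kappa_1(z))$ lies in $H_1(\varepsilon)\times H_2(\varepsilon)$, and there
$K_1=0$, $K_2=c$ and $\Psi_{++}\neq0$. Hence $\Phi_{3/4}=-K\Psi_{++}-P_{++}$ is
unbounded near it. The domain quoted in the later paper
\cite{KAfar} has $\Im\alpha_1,\Im\alpha_2\le0$, and is covered by
Theorem~\ref{thm:Phi}.

\medskip
\noindent\textbf{The growth condition.}
The decay of $\Phi_{3/4}$ is stated in \cite[Section 2.2.2]{KA23} only in
$\St\times\St$, which would not suffice for the converse. Let $\chi\ne0$ be
smooth, with compact support in the interior of $Q_1$, and add $K_1\hat\chi$ to a
solution $\Psi_{++}$. Then $\Phi_{3/4}$ changes by the entire function
$-K_2\hat\chi$. Conditions 1--4, the bound \eqref{eq:spectraledge} and the decay
in the strips are all preserved. But $\psi$ changes by $(\Delta+k_1^2)\chi$, a
non-zero function with compact support inside the wedge, so it no longer satisfies
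its Helmholtz equation.

\medskip
\noindent\textbf{The logarithm at the edge.}
The edge condition in \cite[Section 2.1]{KA23} is \eqref{eq:edge} without the
logarithmic term. (Such terms are known to occur in Meixner series \cite{MO}.) By
Theorem~\ref{thm:physical}, the term can be dropped only if $B=0$, and this fails
for small $c$. To see this, let $G=\frac i4H_0^{(1)}(k_1r)$, which is integrable
and has transform $-1/K_1$. By \eqref{eq:what}, $w=c\,G*\psi$. Since $|\pin|\le1$
in $Q_1$, we get $\|w\|_\infty\le|c|\,\|G\|_1(1+\|w\|_\infty)$. If
$|c|\,\|G\|_1<1/2$, then $\|w\|_\infty<1$ and $B=1+w(0)\ne0$.

\end{document}
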